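\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\begin{document}

\title[A direct proof of the weighted sum formula]
{A direct proof of the weighted sum formula\\ for multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weighted sum formula of Guo and Xie writes $n\zeta(n)$ as an explicit combination of the multiple zeta values of weight $n$ and a given dimension. Its original proof and the later simplification by Li and Qin both depend on the extended double shuffle relations and on the sum formula. We prove it directly from the defining series by evaluating a double and a triple integral with the same substitution. No relation among multiple zeta values is assumed.
\end{abstract}

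\maketitle

\section{Introduction}

For positive integers $s_1,\dots,s_k$ with $s_1\geq 2$, the multiple zeta value (MZV) of dimension $k$ and weight $s_1+\cdots+s_k$ is the number
\[
\zeta(s_1,\dots,s_k)=\sum_{n_1>\cdots>n_k>0}\frac{1}{n_1^{s_1}\cdots n_k^{s_k}}.
\]
Euler considered the case $k=2$, and the general theory began with Hoffman~\cite{Ho} and Zagier~\cite{Za}.

Much of that theory concerns linear relations among MZVs. The model is the {\bf sum formula}
\begin{equation}
\sum_{\substack{s_i\geq 1,\ s_1\geq 2\\ s_1+\cdots+s_k=n}}\zeta(s_1,\dots,s_k)=\zeta(n),\qquad n\geq k+1,
\label{eq:sum}
\end{equation}
due to Euler for $k=2$ and to Granville~\cite{Gr} and Zagier in general. Ohno and Zudilin~\cite{OZ} found a companion in dimension two, the {\bf weighted Euler sum formula}
\begin{equation}
\sum_{i=2}^{n-1}2^i\zeta(i,n-i)=(n+1)\zeta(n),\qquad n\geq 3.
\label{eq:oz}
\end{equation}

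The purpose of this paper is to give a short, self-contained proof of its extension to all dimensions, which is due to Guo and Xie~\cite[Theorem 1.1]{GX}.

\begin{theorem}{\bf (Weighted sum formula)}
Let $k\geq 2$ and $n\geq k+1$ be integers, and write $S_i=s_1+\cdots+s_i$. Then
\begin{multline*}
\sum_{\substack{s_i\geq 1,\ s_1\geq 2\\ s_1+\cdots+s_k=n}}
\Big[2^{s_1-1}+(2^{s_1-1}-1)\Big(\Big(\sum_{i=2}^{k-1}2^{S_i-s_1-(i-1)}\Big)+2^{S_{k-1}-s_1-(k-2)}\Big)\Big]\\
\times\zeta(s_1,\dots,s_k)=n\zeta(n).
\end{multline*}
\label{thm:main}
\end{theorem}

A more compact statement is Theorem~\ref{thm:split} below. For $k=2$ the bracket is $2^{s_1}-1$, so adding Eq.~\eqref{eq:sum} recovers Eq.~\eqref{eq:oz}.

The proof in~\cite{GX} has four ingredients: the evaluation of a sum of quasi-shuffle products, the evaluation of a sum of shuffle products, the extended double shuffle relations~\cite{IKZ} that compare the two, and Eq.~\eqref{eq:sum}. The two evaluations are carried out by induction. The simplest earlier proof known to us is that of Li and Qin~\cite[Section 3.5]{LQ}, extended to multiple $L$-values in~\cite[Section 4.1]{LW}. It replaces the inductions by explicit expansions of the products and keeps all four ingredients. The proof below needs no algebra of words, no quasi-shuffle product and no double shuffle relation, and it never meets a divergent term. It uses only the multinomial theorem and integral calculus, and it proves Eq.~\eqref{eq:sum} along the way.

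The part of the argument that gives Eq.~\eqref{eq:sum} is not new. The case $j=0$ of Eq.~\eqref{eq:Wj} is, in generating function form, the integral in Ochiai's proof of the sum formula (see~\cite{Ig}). The double integral in Eq.~\eqref{eq:double} is standard~\cite{CE,Ka}, and the substitution in Eq.~\eqref{eq:subst} is one that we recall from earlier integral proofs of the sum formula. Also, the subdivision of a region by the order of its variables in Section~\ref{sec:int} is the analytic form of the shuffle product from which Guo and Xie obtained their coefficients. Ong, Eie and Liaw~\cite{OEL} and Kadota~\cite{Ka} subdivided products of double integrals in this way to obtain other weighted sum formulas. What we add is the triple integral in Eq.~\eqref{eq:triple} and its direct evaluation in Eq.~\eqref{eq:cv3}.

In Section~\ref{sec:main} we collect some elementary integrals and deduce Theorem~\ref{thm:main} from two auxiliary theorems. The first writes the weighted sum in terms of integrals and is proved in Section~\ref{sec:int}. The second moves these integrals to the unit square and is proved in Section~\ref{sec:cv}.

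\section{Logarithmic integrals and the weighted sum theorem}
\label{sec:main}

Section~\ref{ss:prel} fixes the notation, and Section~\ref{ss:proof} contains the deduction of Theorem~\ref{thm:main}. All summands and integrands in this paper are nonnegative, so by Tonelli's theorem sums and integrals may be taken in any order.

\subsection{Logarithmic integrals for MZVs}
\label{ss:prel}
For an integer $a\geq 0$ and $0<x<1$, put
\[
L_a(x)=\frac{1}{a!}\Big(\log\frac1x\Big)^a,\qquad \omega(x)=\frac{dx}{1-x}.
\]
Euler's integral for $a!$ gives $\int_0^1x^{N-1}L_a(x)\,dx=N^{-a-1}$ for $N\geq 1$. Expanding geometric series, we obtain
\begin{equation}
\int_0^1\!\!\int_0^1L_a(u)L_b(v)\,\frac{du\,dv}{1-uv}=\zeta(a+b+2)
\label{eq:square}
\end{equation}
and, for an integer $N\geq 0$ and $0<y\leq 1$,
\[
\int_0^yx^NL_a(x/y)\,\omega(x)=\sum_{M>N}\frac{y^M}{M^{a+1}}.
\]
Set $t_0=1$ from now on. Using the last formula to integrate over $t_k,\dots,t_1$ in turn gives
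\begin{equation}
\zeta(a_1+1,\dots,a_k+1)=\int_{1>t_1>\cdots>t_k>0}\ \prod_{i=1}^kL_{a_i}\Big(\frac{t_i}{t_{i-1}}\Big)\,\omega(t_i)
\label{eq:mzv}
\end{equation}
for integers $a_i\geq 0$ with $a_1\geq 1$. Finally, for $0<q<t<1$ and $b\geq 0$, symmetry in $y_1,\dots,y_b$ gives
\begin{equation}
\int_{t>y_1>\cdots>y_b>q}\omega(y_1)\cdots\omega(y_b)=\frac1{b!}\Big(\int_q^t\omega(y)\Big)^b=L_b\Big(\frac{1-t}{1-q}\Big),
\label{eq:chain}
\end{equation}
where the left hand side means $1$ if $b=0$.

\subsection{Proof of the weighted sum theorem}
\label{ss:proof}
Fix $k\geq 2$ and $m=n-k\geq 1$, and write $a_i=s_i-1$. Put
\[
c_0=1,\qquad c_j=(2^{a_1}-1)\,2^{a_2+\cdots+a_j}\quad(1\leq j\leq k-1),
\]
with empty sums equal to zero. Define
\[
W_j=\sum_{\substack{a_i\geq 0,\ a_1\geq 1\\ a_1+\cdots+a_k=m}}c_j\,\zeta(a_1+1,\dots,a_k+1),
\qquad W=(W_1+\cdots+W_{k-1})+W_{k-1}.
\]
Since $2^{s_1-1}=c_0+c_1$ and $S_j-s_1-(j-1)=a_2+\cdots+a_j$, the bracket in Theorem~\ref{thm:main} is $c_0+(c_1+\cdots+c_{k-1})+c_{k-1}$. So the left hand side of that theorem is $W_0+W$, and it is enough to prove the following.

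\begin{theorem}{\bf (Split form of the weighted sum formula)}
We have $W_0=\zeta(n)$ and $W=(n-1)\zeta(n)$.
\label{thm:split}
\end{theorem}

We use two auxiliary results. The first expresses $W_0$ and $W$ as integrals.

\begin{theorem}
For $k\geq 2$ and $m\geq 1$,
\begin{align}
W_0&=\int_{0<q<t<1}L_{m-1}\Big(\frac qt\Big)L_{k-1}\Big(\frac{1-t}{1-q}\Big)\,\omega(q)\,\frac{dt}t,
\label{eq:double}\\
W&=\int_{\substack{0<q<t<1\\ 0<p<t}}L_{m-1}\Big(\frac{pq}t\Big)L_{k-2}\Big(\frac{1-t}{1-q}\Big)\,\omega(p)\,\omega(q)\,\frac{dt}t.
\label{eq:triple}
\end{align}
\label{thm:int}
\end{theorem}

The second shows that the only effect of the extra variable $p$ is a factor $\log(1/uv)$.

\begin{theorem}
For every continuous function $f\geq 0$ on the open unit square,
\begin{align}
\int_{0<q<t<1}f\Big(\frac qt,\frac{1-t}{1-q}\Big)\,\omega(q)\,\frac{dt}t
&=\int_0^1\!\!\int_0^1f(u,v)\,\frac{du\,dv}{1-uv},
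\label{eq:cv2}\\
\int_{\substack{0<q<t<1\\ 0<p<t}}f\Big(\frac{pq}t,\frac{1-t}{1-q}\Big)\,\omega(p)\,\omega(q)\,\frac{dt}t
&=\int_0^1\!\!\int_0^1f(u,v)\log\Big(\frac1{uv}\Big)\frac{du\,dv}{1-uv}.
\label{eq:cv3}
\end{align}
\label{thm:cv}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Eqs.~\eqref{eq:double}, \eqref{eq:cv2} and \eqref{eq:square},
\[
W_0=\int_0^1\!\!\int_0^1L_{m-1}(u)L_{k-1}(v)\,\frac{du\,dv}{1-uv}=\zeta(n).
\]
Since $L_{a}(x)\log(1/x)=(a+1)L_{a+1}(x)$, Eqs.~\eqref{eq:triple}, \eqref{eq:cv3} and \eqref{eq:square} give
\begin{align*}
W&=\int_0^1\!\!\int_0^1L_{m-1}(u)L_{k-2}(v)\Big(\log\frac1u+\log\frac1v\Big)\frac{du\,dv}{1-uv}\\
&=\int_0^1\!\!\int_0^1\big[m\,L_m(u)L_{k-2}(v)+(k-1)L_{m-1}(u)L_{k-1}(v)\big]\frac{du\,dv}{1-uv}\\
&=(m+k-1)\zeta(m+k)=(n-1)\zeta(n).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:int}}
\label{sec:int}

We first write each $W_j$, $0\leq j\leq k-1$, as one integral. For $1=t_0>t_1>\cdots>t_k>0$ put $\ell_i=\log(t_{i-1}/t_i)$. Then $L_{a_i}(t_i/t_{i-1})=\ell_i^{a_i}/a_i!$ and
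\[
\log\frac1{t_jt_k}=2(\ell_1+\cdots+\ell_j)+(\ell_{j+1}+\cdots+\ell_k).
\]
Replacing $t_jt_k$ by $t_jt_k/t_1$ lowers the coefficient of $\ell_1$ by one: from $2$ to $1$ if $j\geq 1$, and from $1$ to $0$ if $j=0$. Expand the $m$-th powers of these two linear forms by the multinomial theorem and subtract. The terms with $a_1=0$ cancel, leaving
\[
\sum_{\substack{a_i\geq 0,\ a_1\geq 1\\ a_1+\cdots+a_k=m}}c_j\prod_{i=1}^k\frac{\ell_i^{a_i}}{a_i!}
=L_m(t_jt_k)-L_m\Big(\frac{t_jt_k}{t_1}\Big)
=\int_{t_1}^1L_{m-1}\Big(\frac{t_jt_k}t\Big)\frac{dt}t.
\]
Hence, by Eq.~\eqref{eq:mzv},
\begin{equation}
W_j=\int_{1>t>t_1>\cdots>t_k>0}L_{m-1}\Big(\frac{t_jt_k}t\Big)\,\omega(t_1)\cdots\omega(t_k)\,\frac{dt}t.
\label{eq:Wj}
\end{equation}

For $j=0$, write $q=t_k$ and integrate out $t_1,\dots,t_{k-1}$ by Eq.~\eqref{eq:chain}. This proves Eq.~\eqref{eq:double}.

By Eq.~\eqref{eq:chain} again, the right hand side of Eq.~\eqref{eq:triple} equals
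\[
\int_{\substack{1>t>y_1>\cdots>y_{k-2}>q>0\\ t>p>0}}L_{m-1}\Big(\frac{pq}t\Big)\,\omega(p)\,\omega(y_1)\cdots\omega(y_{k-2})\,\omega(q)\,\frac{dt}t.
\]
Outside a set of measure zero, the $k$ numbers $p,y_1,\dots,y_{k-2},q$ are distinct. Name them $t_1>\cdots>t_k$ in decreasing order. The region splits into $k$ pieces according to the index $j$ for which $p=t_j$, and each piece is a copy of the region in Eq.~\eqref{eq:Wj}. If $1\leq j\leq k-1$, then $q=t_k$, so $pq=t_jt_k$ and the piece contributes $W_j$. If $j=k$, then $q=t_{k-1}$, so $pq=t_{k-1}t_k$ and the piece contributes $W_{k-1}$. The total is $W$, which proves Eq.~\eqref{eq:triple}. \qed

\section{Proof of Theorem~\ref{thm:cv}}
\label{sec:cv}

Both identities come from the substitution
\begin{equation}
w=\frac qt,\qquad v=\frac{1-t}{1-q}.
\label{eq:subst}
\end{equation}
It is a diffeomorphism from the triangle $0<q<t<1$ onto the open unit square, with inverse $t=(1-v)/(1-wv)$, $q=wt$. Its Jacobian is
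\[
\frac{\partial(w,v)}{\partial(t,q)}=\frac1{t(1-q)}-\frac{q(1-t)}{t^2(1-q)^2}=\frac{1-wv}{t(1-q)}.
\]
So $\omega(q)\,dt/t$ becomes $dw\,dv/(1-wv)$, which proves Eq.~\eqref{eq:cv2}.

The same substitution turns the left hand side of Eq.~\eqref{eq:cv3} into
\[
\int_{\substack{(p,w,v)\in(0,1)^3\\ p(1-wv)<1-v}}f(pw,v)\,\frac{dp\,dw\,dv}{(1-p)(1-wv)}.
\]
For fixed $p$ and $v$, rescale $w$ to $u=pw$. Then $dw/(1-wv)=du/(p-uv)$, and the conditions $w<1$ and $p(1-wv)<1-v$ become $u<p<1-v+uv$. For every $(u,v)$ in the open unit square this is a nonempty subinterval of $(0,1)$, of length $(1-u)(1-v)$. The integral is therefore
\[
\int_0^1\!\!\int_0^1f(u,v)\bigg(\int_u^{1-v+uv}\frac{dp}{(1-p)(p-uv)}\bigg)du\,dv.
\]
By partial fractions, the inner integral is
\[
\frac1{1-uv}\bigg[\log\frac{p-uv}{1-p}\bigg]_{u}^{1-v+uv}
=\frac1{1-uv}\bigg(\log\frac{1-v}{v(1-u)}-\log\frac{u(1-v)}{1-u}\bigg)
=\frac{1}{1-uv}\log\frac1{uv}.
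\]
This proves Eq.~\eqref{eq:cv3}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
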